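\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Holonomic $\sD$-modules on the basic affine space\\
without Fourier transforms}
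\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Kitagawa's theorem that global sections and
localization preserve holonomicity on the basic affine space $G/U$.
The proof applies the Casimir element to a trivial vector bundle and then
counts dimensions. It needs neither Fourier transforms nor the structure
theory of the algebra of global differential operators.

The same construction gives a short proof of Kitagawa's generalization of the
Beilinson--Bernstein correspondence.
\end{abstract}

\section{Introduction}

The global sections of a holonomic $\sD$-module on a smooth affine variety
form a module of finite length. On a quasi-affine variety, even their finite
generation is not clear. This paper concerns the basic affine space, where the
question arises in the branching problem of reductive Lie groups \cite{Ki}.

Let $G$ be a connected, simply-connected, semisimple complex algebraic group,
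and $B=TU$ a Borel subgroup with maximal torus $T$ and unipotent radical $U$.
Put $X=G/U$, $n=\dim X$ and $\cD=\Gamma(\sD_X)$. A $\cD$-module is called
\emph{holonomic} if it is finitely generated and has Gelfand--Kirillov
dimension at most $n$. We reprove the following result of Kitagawa
\cite[Theorem 1.1]{Ki}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If $\cM$ is a holonomic $\sD_X$-module, then $\Gamma(\cM)$ is a holonomic
$\cD$-module of finite length. The same holds for every $H^i(X,\cM)$.
\item If $M$ is a holonomic $\cD$-module, then $\sD_X\otimes_{\cD}M$ is a
holonomic $\sD_X$-module.
\end{enumerate}
\end{theorem}

The difficulty lies in (1): a subquotient of $\Gamma(\cM)$ may have zero
localization, and is then invisible on $X$. The proof in \cite{Ki} detects such
subquotients with the Gelfand--Graev Fourier transforms, through the
non-vanishing theorem of Bezrukavnikov--Braverman--Positselskii
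\cite[Theorem 3.4]{BBP} and the dimension formula of Levasseur--Stafford
\cite[Lemma 3.2]{LS}. It then compares multiplicities, which requires the
finite generation of $\operatorname{gr}\cD$ proved by Ginzburg--Riche
\cite{GR}.

We use none of these results, and we do not need to know that $\cD$ is
noetherian, simple or finitely generated. Instead, we prove directly that
\emph{every} non-zero vector of a $\cD$-module has growth at least
$\varepsilon k^n$, with one constant $\varepsilon>0$
(Theorem \ref{thm:bernstein}). A module with growth at most $Ck^n$ then has
length at most $C/\varepsilon$. The operators needed for the lower bound are
constructed in Proposition \ref{prop:key}.

That proposition also yields the second theorem of \cite{Ki}. Write
$p\colon X\to G/B$ for the projection. Let $S\subset\cU(\lie t)$ be the
multiplicative set generated by the elements $H_\alpha+\rho(H_\alpha)+i$, for
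positive roots $\alpha$ and integers $i\ge0$, and put
$\sD_S=S^{-1}(p_*\sD_X)^T$.

\begin{theorem}[{\cite[Theorem 1.2]{Ki}}]\label{thm:BB}
The functor
\[
\Gamma\colon\Mod_{qc}(\sD_S)\longrightarrow
\Mod\bigl(\cU(\lie g)\otimes_{\cZ(\lie g)}S^{-1}\cU(\lie t)\bigr)
\]
is an equivalence of categories.
\end{theorem}

Unlike the proof in \cite{Ki}, ours does not assume the Beilinson--Bernstein
correspondence. The applications to $\lie u$-cohomology in \cite{Ki} are not
revisited here.

Several of the ideas below have earlier sources. Proposition \ref{prop:key}
adapts the device of Beilinson--Bernstein \cite{BB}, who filter a trivial
bundle and split off one piece using the center of $\cU(\lie g)$. It replaces
the exact formula \cite[Proposition 3.11]{BBP}, and our use of all the Weyl
chambers is modelled on \cite{BBP}. Bounding length by growth is Bernstein's
argument \cite{Be}. Bounding growth from below by embedding operators in a
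space of linear maps is Joseph's (see \cite[Section 9.4]{Co}), and has been
applied to singular rings in \cite{AHJ}. The closest argument of this kind is
that of Hsu \cite[Section 4]{Hs}, who treats $[P,P]\backslash G$ for a maximal
parabolic subgroup $P$, using Fourier transforms and a pair of coprime
polynomials in one variable. In our setting the polynomials have several
variables, and Lemma \ref{lem:poly} takes the place of coprimality.

Section 2 collects the standard facts that we use. In Section 3, we construct
the operators and prove Theorem \ref{thm:main}. Section 4 contains the proof of
Theorem \ref{thm:BB}.

\subsection*{Notation and convention}

Everything is defined over $\CC$, and $\NN$ contains $0$. For a smooth variety
$Y$, we write $\sD_Y$ for the sheaf of differential operators and $\cD_Y$ for
its global sections. A product of subspaces means the span of the products of
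their elements. The PBW filtration is denoted by $\cU_k(\lie g)$, and the
center of $\cU(\lie g)$ by $\cZ(\lie g)$.

Let $\Delta^+$ be the set of roots in $\lie u$, $\rho$ their half sum and $Q^+$
the monoid they generate. We write $W$ for the Weyl group, $H_\alpha$ for the
coroots, $\omega_1,\dots,\omega_r$ for the fundamental weights and
$(\cdot,\cdot)$ for the Killing form on $\lie t^*$. For a dominant integral
weight $\lambda=\sum k_i\omega_i$, put $|\lambda|=\sum k_i$, and let
$F(\lambda)$ be the irreducible $G$-module of highest weight $\lambda$.

\section{Preliminary}

This section lists the inputs to the proof of Theorem \ref{thm:main}. All of
them are classical.

\subsection{Gelfand--Kirillov dimension}

For a module $M$ over an algebra, $\GKdim M$ is the supremum of
\[
\limsup_{k\to\infty}\frac{\log\dim E^kM_0}{\log k}
\]
over finite-dimensional subspaces $E\ni1$ of the algebra and $M_0$ of $M$. If
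$E$ and $M_0$ generate, they attain the supremum. This dimension does not
increase on passing to a subquotient or to a subalgebra.

\begin{fact}\label{fact:growth}
Let $Y$ be a connected smooth affine variety and $N\ne0$ a finitely generated
$\cD_Y$-module. Then $\GKdim N$ is the dimension $\delta$ of the characteristic
variety $\Ch(N)$. Moreover, $\dim E^kN_0=O(k^\delta)$ for all
finite-dimensional subspaces $E\subset\cD_Y$ and $N_0\subset N$.
\end{fact}

The first assertion is \cite[Corollary 1.4]{MS} for the order filtration. For
the second, give degree $1$ to generators of $\cO(Y)$, and a common large
degree to generators of the module of vector fields. The resulting filtration
of $\cD_Y$ is finite-dimensional, and its graded algebra is commutative and
finitely generated, so the theory of Hilbert functions applies.

\subsection{Functions on basic affine space}

Put $A=\cO(X)$. The groups $G$ and $T$ act on functions by
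$(L(h)R(t)f)(gU)=f(h^{-1}gtU)$. We use the same letters for the induced maps
from $\cU(\lie g)$ and $\cU(\lie t)$ to $\cD$. Let $A_\lambda\subset A$ and
$\cL_\lambda\subset p_*\cO_X$ be the parts of weight $\lambda$ under $R$. The
following is Borel--Weil theory; see \cite[Section 2]{LS} and
\cite[Chapter 9]{HTT}.

\begin{fact}\label{fact:BW}
The variety $X$ is quasi-affine, and $A=\bigoplus_\lambda A_\lambda$, summed
over the dominant integral weights. One has $A_\lambda\simeq F(\lambda)^*$ and
$A_\lambda A_\mu=A_{\lambda+\mu}$. Each $\cL_\lambda$ is a line bundle on
$G/B$, and $\cL_\rho$ is ample.
\end{fact}

Consequently the sets $X_f=\{f\neq0\}$, for $0\ne f\in A_\rho$, form an affine
open covering of $X$. Since $X$ is quasi-affine, $\cD$ acts faithfully on $A$.
Hence an operator commuting with all the $A_{\omega_i}$ is a function. We put
$A_{\le k}=\bigoplus_{|\lambda|\le k}A_\lambda$.

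For $q\in\CC[\lie t^*]$, let $q(x)\in R(\cU(\lie t))$ be the operator acting on
each $A_\lambda$ by the scalar $q(\lambda+\rho)$. We say that $a\in\cD$ has
\emph{weight} $\nu$ if $[R(H),a]=\nu(H)a$ for $H\in\lie t$. Equivalently,
$q(x)a=a\,q(x+\nu)$ for all $q$. The Harish-Chandra isomorphism, applied to the
modules $A_\lambda$, gives the following.

\begin{fact}\label{fact:HC}
For each $c\in\CC[\lie t^*]^W$, there is $z\in\cZ(\lie g)$ with $L(z)=c(x)$.
\end{fact}

\section{Basic affine space}

In this section, we construct operators of extremal weight, use them to bound
growth from below, and deduce Theorem \ref{thm:main}.

\subsection{Operators of extremal weight}

\begin{proposition}\label{prop:key}
Let $F$ be a finite-dimensional irreducible $G$-module, $\nu$ an extremal
weight of $F$, and $c\in\CC[\lie t^*]^W$. Put
\[
P(x)=\prod_{\mu\ne\nu}\bigl(c(x)-c(x+\nu-\mu)\bigr),
\]
where $\mu$ runs over the weights of $F$ with multiplicity. Then there are
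finitely many $a_s,b_s\in\cD$ such that each $a_s$ has weight $\nu$ and
$\sum_sb_sa_s=P(x)$. If $\nu$ is the highest weight, the $a_s$ can be taken in
$A_\nu$.
\end{proposition}

\begin{proof}
Choose a basis $v_1,\dots,v_e$ of $F$, of weights $\mu_1,\dots,\mu_e$, such
that every $F_j=\langle v_1,\dots,v_j\rangle$ is $B$-stable. Let $\nu=\mu_l$.
On the trivial bundle $\cF=F\otimes\cO_X$, let $G$ act diagonally and let $T$
act on the second factor. Both actions preserve the subbundle $\cF_j$ whose
fiber at $gU$ is $gF_j$. The section $gU\mapsto gv_j \bmod gF_{j-1}$ is
$G$-invariant, has $T$-weight $\mu_j$, and trivializes $\cF_j/\cF_{j-1}$. Under
this trivialization, $\cU(\lie g)$ acts on $\cF_j/\cF_{j-1}\simeq\cO_X$ by $L$,
and $1\otimes q(x)$ acts by $q(x+\mu_j)$.

Take $z$ as in Fact \ref{fact:HC}, and define differential operators on $\cF$
by
\[
Q_j=z-1\otimes c(x-\mu_j).
\]
They commute with each other and with $\lie t$, and they preserve the
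filtration. On $\cF_i/\cF_{i-1}$, the operator $Q_j$ induces
$c(x)-c(x+\mu_i-\mu_j)$. In particular, $Q_j\cF_j\subset\cF_{j-1}$. Therefore
$Q_1\cdots Q_{l-1}$ kills $\cF_{l-1}$, and $Q_{l+1}\cdots Q_e$ maps $\cF$ into
$\cF_l$. We obtain differential operators
\begin{align*}
a&\colon\cO_X\simeq\cF_l/\cF_{l-1}\xrightarrow{\ Q_1\cdots Q_{l-1}\ }\cF,\\
b&\colon\cF\xrightarrow{\ Q_{l+1}\cdots Q_e\ }\cF_l
\longrightarrow\cF_l/\cF_{l-1}\simeq\cO_X.
\end{align*}
The composite $ba$ is the operator induced by $\prod_{j\ne l}Q_j$ on
$\cF_l/\cF_{l-1}$, which is $P(x)$.

In the basis $(v_s)$, the map $a$ is a column $(a_s)$ and $b$ is a row $(b_s)$
of elements of $\cD$. Since $(1\otimes q(x))\,a=a\,q(x+\nu)$, each $a_s$ has
weight $\nu$. If $\nu$ is the highest weight, then $l=1$. In that case $a$ is
$\cO_X$-linear, so the $a_s$ are functions.
\end{proof}

\begin{remark}
For $G=\mathrm{SL}(2,\CC)$ we have $X=\CC^2\setminus\{0\}$. Taking $F=\CC^2$,
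$\nu=\omega_1$ and $c(\chi)=\chi(H_\alpha)^2$ gives $P(x)=-4(R(H_\alpha)+2)$.
This corresponds to the identity
$\partial_1y_1+\partial_2y_2=R(H_\alpha)+2$ in the Weyl algebra.
\end{remark}

\subsection{Bernstein inequality}

For each of the finitely many weights $\nu=w\omega_i$, apply Proposition
\ref{prop:key} to $F(\omega_i)$ and $c(\chi)=(\chi,\chi)$. Denote the result by
$a_{\nu,s}$, $b_{\nu,s}$ and $P_\nu$. For every polynomial $q$,
\begin{equation}\label{eq:shift}
\sum_s b_{\nu,s}\,q(x)\,a_{\nu,s}=P_\nu(x)\,q(x+\nu).
\end{equation}
The degree of $P_\nu$ is less than $d=\max_i\dim F(\omega_i)$. Up to sign, the
factors of $P_\nu(\chi)$ are $2(\chi,\nu-\mu)+(\nu-\mu,\nu-\mu)$, where
$0\neq\nu-\mu\in wQ^+$. Let $\mathcal C$ be the closed dominant chamber. Taking
real parts shows that
\begin{equation}\label{eq:chamber}
P_{w\omega_i}(\chi)\ne0\qquad\text{if }\operatorname{Re}\chi\in w\mathcal C.
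\end{equation}

Let $E\subset\cD$ be the finite-dimensional space spanned by $1$, $L(\lie g)$,
$R(\lie t)$, the $A_{\omega_i}$ and the $a_{\nu,s}$.

\begin{theorem}\label{thm:bernstein}
There is $\varepsilon>0$ such that $\dim E^km\ge\varepsilon k^n$ for every
$k\in\NN$ and every non-zero vector $m$ of any $\cD$-module.
\end{theorem}

Fix such a vector $m$, and let $K_j\subset\cD$ be the annihilator of $E^jm$.
The $K_j$ form a decreasing sequence of left ideals, and
\begin{equation}\label{eq:K}
K_{j+1}E\subset K_j,\qquad [E,K_{j+1}]\subset K_j.
\end{equation}
We show that $K_j$ contains no small operators, beginning with polynomials.

\begin{lemma}\label{lem:poly}
If $q(x)\in K_j$ and $\deg q\le j$, then $q=0$.
\end{lemma}

\begin{proof}
The polynomials annihilating $m$ form a proper ideal, so they have a common
zero $\chi\in\lie t^*$. Choose $w\in W$ with
$\operatorname{Re}\chi\in w\mathcal C$. We claim that, for dominant integral
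$\lambda$ and any polynomial $q$,
\[
q(x)\in K_j\ \text{ and }\ |\lambda|\le j
\quad\Longrightarrow\quad q(\chi+w\lambda)=0.
\]
We use induction on $|\lambda|$. The case $\lambda=0$ holds by the choice of
$\chi$. Let $\lambda=\lambda'+\omega_i$ with $\lambda'$ dominant, and put
$\nu=w\omega_i$. By \eqref{eq:shift} and \eqref{eq:K}, we have
$P_\nu(x)q(x+\nu)\in K_{j-1}$. By induction, this polynomial vanishes at
$\chi+w\lambda'$. Its first factor does not, by \eqref{eq:chamber}. The claim
follows.

Thus the polynomial $q(\chi+\sum k_iw\omega_i)$ in $k_1,\dots,k_r$ vanishes on
$\{(k_i)\in\NN^r:\sum k_i\le j\}$. If its degree is at most $j$, it is zero by
Newton's interpolation formula.
\end{proof}

Put $V_k=A_{\le k}\,L(\cU_k(\lie g))\subset E^{2k}$ and $\kappa=6d+2r+1$.

\begin{lemma}\label{lem:test}
$V_k\cap K_{\kappa k}=0$ for every $k\in\NN$.
\end{lemma}

\begin{proof}
Suppose that $D\ne0$ lies in the intersection. We turn $D$ into a polynomial
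forbidden by Lemma \ref{lem:poly}. By \eqref{eq:K}, each commutator with an
element of $E$ lowers the index of $K$ by at most one.

\emph{Step 1: a function.}
An operator which is not a function has a non-zero commutator with an element
of some $A_{\omega_i}$. Since $A_{\omega_i}$ is $\lie g$-stable, this
commutator maps $A_{\le s}L(\cU_t(\lie g))$ into
$A_{\le s+1}L(\cU_{t-1}(\lie g))$. So at most $k$ commutators turn $D$ into a
non-zero function $f\in K_{(6d+2r)k}$. Applying this operator to the constant
$1$ shows that $f\in A_{\le2k}$.

\emph{Step 2: a whole space $A_\lambda$.}
On functions, the commutator with a vector field is the action of that field.
Each of the $r$ simple coroots acts on $A_{\le 2k}$ through $R$, with
eigenvalues in $\{0,\dots,2k\}$. So the projections onto the spaces $A_\lambda$
are polynomials of degree at most $2rk$ in $R(\lie t)$. Hence $K_{6dk}$
contains a non-zero $f'\in A_\lambda$ for some $\lambda$ with $|\lambda|\le2k$.

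The $\lie g$-module $A_\lambda$ is a quotient of a tensor product of
$|\lambda|$ modules of dimension at most $d$. It is therefore killed by any
product of more than $2dk$ elements of $\lie u$, and likewise for the opposite
subalgebra $\lie u^-$. So at most $2dk$ elements of $\lie u$ take $f'$ to a
highest weight vector. Applying products of at most $2dk$ elements of
$\lie u^-$ to that vector, we span $A_\lambda$. Thus
$A_\lambda\subset K_{2dk}$.

\emph{Step 3: a polynomial.}
The left ideal $\cD A_\lambda$ contains a non-zero $q(x)$ of degree at most
$d|\lambda|$. Indeed, $q=1$ works for $\lambda=0$. If $q$ works for $\lambda$,
then $P_{\omega_i}(x)q(x+\omega_i)$ works for $\lambda+\omega_i$, by
\eqref{eq:shift} and $a_{\omega_i,s}\in A_{\omega_i}$. Hence $K_{2dk}$ contains
a non-zero polynomial of degree at most $2dk$, contrary to Lemma
\ref{lem:poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
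Choose algebraically independent functions $y_1,\dots,y_n$ in
$\bigoplus_iA_{\omega_i}$. Since $G$ is transitive on $X$, we can also choose
$\xi_1,\dots,\xi_n\in L(\lie g)$ linearly independent over $\CC(X)$. The
ordered monomials $y^\beta\xi^\gamma$ are linearly independent, as one sees
from their symbols. Those of degree at most $k$ in $y$ and at most $k$ in $\xi$
lie in $V_k$. By Lemma \ref{lem:test}, $V_k$ embeds in
$\Hom_\CC(E^{\kappa k}m,E^{(\kappa+2)k}m)$. Therefore
\[
\binom{n+k}{n}^2\le\dim V_k\le\bigl(\dim E^{(\kappa+2)k}m\bigr)^2.
\]
As $\binom{n+k}{n}\ge(k+1)^n/n!$, the theorem holds with
$\varepsilon^{-1}=n!\,(\kappa+2)^n$.
\end{proof}

\subsection{Holonomicity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $Y\subset X$ be a non-empty affine open subset, and put
$N=\Gamma(Y,\cM)$. By Fact \ref{fact:growth}, $N$ has Gelfand--Kirillov
dimension at most $n$ over $\cD_Y$, and hence over $\cD$. Choose
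finite-dimensional generating subspaces $E'\supset E$ of $\cD_Y$ and $N_0$ of
the $\cD_Y$-module $N$, and put $N_k=(E')^kN_0$. The same fact gives a constant
$C$ with $\dim N_k\le Ck^n$ for $k\ge1$.

Let $M_0\subsetneq M_1\subsetneq\dots\subsetneq M_l$ be $\cD$-submodules of
$N$. Pick $m_i\in M_i\setminus M_{i-1}$, and $k_0$ such that $N_{k_0}$ contains
all the $m_i$. Then $E^km_i\subset N_{k+k_0}\cap M_i$. Applying Theorem
\ref{thm:bernstein} to the image of $m_i$ in $M_i/M_{i-1}$, we get
\[
l\varepsilon k^n\le
\sum_{i=1}^l\dim\frac{N_{k+k_0}\cap M_i}{N_{k+k_0}\cap M_{i-1}}
\le\dim N_{k+k_0}\le C(k+k_0)^n.
\]
Letting $k\to\infty$ gives $l\le C/\varepsilon$. So $N$ has finite length over
$\cD$.

By the \v Cech complex of a finite affine covering, $H^i(X,\cM)$ is a
subquotient of a finite direct sum of such modules $N$. It therefore has finite
length and Gelfand--Kirillov dimension at most $n$. In particular it is
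finitely generated, and so holonomic.

(2) This is the usual estimate for a localization; compare
\cite[Lemma 3.2]{LS}. Let $M_0$ be a finite-dimensional generating subspace of
$M$, and let $Y=X_f$ with $0\ne f\in A_\rho$. The sections of
$\sD_X\otimes_\cD M$ over $Y$ form the $\cD_Y$-module $N=\cD_Y\otimes_\cD M$,
which is generated by $1\otimes M_0$.

Let $E_0$ be the span of $1$, $L(\lie g)$, $A_\rho$ and the $A_{\omega_i}$.
Then $E_1=E_0+\CC f^{-1}$ generates $\cD_Y$, because $\cO(Y)=A[f^{-1}]$ and
$L(\lie g)$ spans every tangent space. For $D\in E_0$, we have
\[
Df^{-k}=f^{-k-1}\bigl(fD-k[D,f]\bigr)\in f^{-k-1}E_0^2.
\]
By induction, $E_1^k\subset f^{-k}E_0^{2k}$. Hence
$\dim E_1^k(1\otimes M_0)\le\dim E_0^{2k}M_0$, and so
$\GKdim N\le\GKdim M\le n$. By Fact \ref{fact:growth}, $N$ is holonomic. Since
the sets $X_f$ cover $X$, the proof is complete.
\end{proof}

\section{Generalization of Beilinson--Bernstein correspondence}

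In this section, we derive Theorem \ref{thm:BB} from Proposition
\ref{prop:key}, now letting the invariant polynomial $c$ vary. The outline,
vanishing followed by non-vanishing, is that of \cite{BB}.

\subsection{Dominant weights}

In our notation, $S$ is generated by the polynomials $x(H_\alpha)+i$ with
$\alpha\in\Delta^+$ and $i\in\NN$. Let $\Sigma\subset\lie t^*$ be the set of
points where none of them vanishes.

\begin{lemma}\label{lem:dominant}
\begin{enumerate}
\item If $\chi\in\Sigma$, $w\in W$ and $w\chi-\chi\in Q^+$, then $w=1$.
\item An ideal of $\CC[\lie t^*]$ with no zero in $\Sigma$ meets $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $w$ for which $w\chi-\chi$ is in the root lattice form the
Weyl group of the root system $\{\alpha:\chi(H_\alpha)\in\mathbb Z\}$
\cite[Theorem 3.4]{Hu}. The weight $\chi$ is strictly dominant for this system.
So $\chi-w\chi\in Q^+\setminus\{0\}$ for every $w\neq1$ in that group.

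(2) Each irreducible component of the zero set is covered by the countably many
hyperplanes $x(H_\alpha)+i=0$. As $\CC$ is uncountable, it lies in one of them.
Now apply the Nullstellensatz.
\end{proof}

\subsection{Vanishing and non-vanishing}

Let $\cM$ be a quasi-coherent $\sD_S$-module. Local trivializations of $p$ show
that $p_*\sD_X\simeq p_*\cO_X\otimes_{\cO_{G/B}}(p_*\sD_X)^T$. Hence
\[
p_*p^*\cM=\bigoplus_\lambda\cL_\lambda\otimes\cM
\simeq p_*\sD_X\otimes_{(p_*\sD_X)^T}\cM,
\]
where $\lambda$ runs over all integral weights. Since $p$ is affine, this makes
\begin{equation}\label{eq:graded}
H^i(X,p^*\cM)=\bigoplus_\lambda H^i(G/B,\cL_\lambda\otimes\cM)
\end{equation}
a $\cD$-module. An operator of weight $\nu$ maps the summand $\lambda$ to the
summand $\lambda+\nu$. On the summand $\lambda$, the operator $q(x)$ acts as
$1\otimes q(x+\lambda)$.

\begin{proposition}\label{prop:vanishing}
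\begin{enumerate}
\item $H^i(G/B,\cM)=0$ for $i>0$.
\item If $\Gamma(\cM)=0$, then $\cM=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Regard $u\in H^i(G/B,\cM)$ as an element of \eqref{eq:graded}. For
$0\ne f\in A_\rho$, the localization of \eqref{eq:graded} at $f$ is
$H^i(X_f,p^*\cM)=0$. Therefore $A_\lambda u=0$ for $\lambda=k\rho$ with $k$
large. By Proposition \ref{prop:key} for the highest weight of $F(\lambda)$,
the vector $u$ is killed by
\[
\prod_{\mu\ne\lambda}\bigl(c(x)-c(x+\lambda-\mu)\bigr)
\]
for every $c\in\CC[\lie t^*]^W$. Here $\mu$ runs over the weights of
$F(\lambda)$.

Let $\chi\in\Sigma$. By Lemma \ref{lem:dominant} (1), none of the points
$\chi+\lambda-\mu$ lies in $W\chi$. Invariant polynomials separate orbits, so
some $c$ makes the product non-zero at $\chi$. By Lemma \ref{lem:dominant} (2),
an element of $S$ kills $u$. Since $S$ acts invertibly on $\cM$, we get $u=0$.

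(2) Suppose that $\cM\ne0$. By ampleness, $\cL_\lambda\otimes\cM$ has a global
section $u\ne0$ for some $\lambda=k\rho$ with $k>0$. Apply Proposition
\ref{prop:key} to $F(\lambda)^*$ and $\nu=-\lambda$. Each $a_su$ lies in
$\Gamma(\cM)=0$, so $P(x)u=0$. This means that $u$ is killed by
\[
1\otimes\prod_{\mu\ne\lambda}\bigl(c(x+\lambda)-c(x+\mu)\bigr),
\]
where $\mu$ again runs over the weights of $F(\lambda)$.

Let $\chi\in\Sigma$. If $\chi+\lambda=w(\chi+\mu)$, then
$w\chi-\chi=\lambda-w\mu\in Q^+$, which forces $w=1$ and $\mu=\lambda$. So some
$c$ makes the product non-zero at $\chi$. As in (1), $u$ is killed by
$1\otimes q(x)$ for some $q\in S$. This operator is invertible, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
By Proposition \ref{prop:vanishing} (1), $\Gamma$ is exact. The quotient of
$\cM$ by the submodule generated by $\Gamma(\cM)$ thus has no non-zero global
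sections, and it vanishes by (2). So every $\cM$ has a presentation by free
$\sD_S$-modules. The functors $\Gamma$ and
$\sD_S\otimes_{\Gamma(\sD_S)}(\cdot)$ are right exact and mutually inverse on
free modules. They are therefore inverse equivalences.

Finally, the classical isomorphism
$\cD^T\simeq\cU(\lie g)\otimes_{\cZ(\lie g)}\cU(\lie t)$
\cite[Proposition 8]{BoBr} identifies $\Gamma(\sD_S)=S^{-1}\cD^T$ with the
algebra in the statement.
\end{proof}

\end{document}
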